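# On manifolds and quasi manifolds in products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyama, Krasinkiewicz and Spież asked whether a locally connected quasi $n$-manifold in a product of $n$ curves must admit an essential map to $S^n$. We show that the answer is no for every $n\ge2$: a product of $n$ graphs can contain a compact polyhedron which is a union of open $n$-discs and has the homotopy type of a wedge of circles. We also show that every closed connected PL $n$-manifold is a connected summand of a closed manifold in a product of $n$ graphs.

## 1 Introduction

A *curve* is a 1-dimensional continuum. Every $n$-dimensional compactum embeds in a product of $n+1$ curves [14], but Borsuk [1] showed that $S^2$ does not embed in a product of two. Koyama, Krasinkiewicz and Spież [11] extended Borsuk's theorem to a large class of spaces. They call an $n$-dimensional compactum $X$ a *quasi $n$-manifold* if each $x\in X$ has an open neighborhood $V$ with the following property: every closed set of dimension $\le n-1$ which separates $x$ from $X-V$ admits an essential map to $S^{n-1}$.

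They prove that a locally connected quasi $n$-manifold $X$ in a product of $n$ curves has $\operatorname{rank}H^1(X)\ge n$. Thus, inside such a product, a local condition forces global topology. They ask whether it also forces an essential map $X\to S^n$ [11, Problem 2D.4]. Our first goal is to answer this question.

**Theorem 1.1.** *For every $n\ge 2$ there is a compact connected polyhedron in a product of $n$ graphs which is a quasi $n$-manifold and is homotopy equivalent to a wedge of circles.*

Such a space has no essential map to any sphere of dimension $\ge2$, and neither does any of its covering spaces. We will prove more: up to adding circles, the quasi manifold condition puts no restriction on the homotopy type of a subcomplex of a product of $n$ graphs. See Theorem 6.1 and Corollary 6.2.

A closed manifold does have an essential map to $S^n$, so one might expect closed $n$-manifolds in products of $n$ curves to be very special. Problem 2D.3 of [11] asks for a characterization when $n=3$, and asks whether they are all products. Our second goal is the following result.

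**Theorem 1.2.** *Let $M$ be a closed connected PL manifold of dimension $n\ge2$. There is a closed connected PL $n$-manifold $M'$ such that a connected sum $M\,\#\,M'$ PL embeds in a product of $n$ graphs.*

For $M=L(3,1)$ this gives a closed 3-manifold in a product of three graphs whose fundamental group has 3-torsion, so that it is not the product of a surface and a circle. For $n\ge4$ it shows that every finitely presented group is a free factor of the fundamental group of some closed $n$-manifold in a product of $n$ graphs. The summand $M'$ cannot be omitted, because of the bound on $H^1$. We do not obtain the full characterization requested in Problem 2D.3, but Theorem 1.2 shows that no prime summand is forbidden.

Section 2 discusses earlier work, and Section 3 fixes terminology. Section 4 describes a way of gluing boxes together and gives criteria for the result to be homotopy equivalent to a graph and to embed in a product of graphs. Section 5 shows that the first criterion implies the second after passage to a finite cover. Sections 6 and 7 prove Theorem 1.1. Section 8 reduces Theorem 1.2 to a statement about closing up manifolds with boundary, which is proved in Sections 9 and 10.

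## 2 Earlier work on products of curves

Nothing in this section is used in the proofs.

Borsuk's theorem was generalized by Kuperberg [12] for manifolds and by Dydak and Koyama [5] for compacta with nonzero top cohomology. The closed surfaces which embed in a product of two graphs were determined by Kuperberg [12] and Cauty [2].

Quasi manifolds were introduced in order to handle spaces with no evident top class, such as the dunce hat. If each $(n-1)$-cell of an $n$-complex lies on exactly two $n$-cells, then the sum of the $n$-cells is a cycle mod 2, and there is an essential map to $S^n$. The dunce hat shows that "at least two" is not enough for general complexes. But a finite subcomplex of positive dimension in a product of trees always has a free face, so simply connected examples of this kind cannot occur in products of graphs. Problem 2D.4 asks in effect whether the phenomenon can occur there at all.

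A related example is due to M. Kapovich and is recorded by Geoghegan and Ontaneda [7]: a compact nonpositively curved 2-complex with no free faces can have free fundamental group. For Theorem 1.1 we need every dimension, and we need the compact complex itself to embed in a product. Removing coincidences by passing to a finite cover is a familiar device from the work of Haglund and Wise [9]; here an explicit mod 2 homology cover is enough.

On the positive side, Gillman, Matveev and Rolfsen [8] embedded compact connected $n$-manifolds with nonempty boundary in products of $n$ trees. Melikhov and Zając [13] determined all the $n$-polyhedra which PL embed in such products. Their argument uses the coloring lemma of Fisk, Izmestiev and Witte (see [6], [10], [13]), which we use in a similar way and then combine with Davis's reflection trick [3]. Aspherical closed manifolds in products of graphs can be obtained from colored right-angled Coxeter groups, in the spirit of Dranishnikov and Januszkiewicz [4]. The point of Theorem 1.2 is that $M$ is arbitrary.

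## 3 Subcomplexes of products of graphs

A *graph* is a finite 1-dimensional simplicial complex. A finite 1-complex with multiple edges will be turned into a graph by subdividing it.

Let $G_1,\dots,G_n$ be graphs. A *cell* of $G_1\times\dots\times G_n$ is a product $c=c_1\times\dots\times c_n$ in which each $c_i$ is a vertex or a closed edge. The *type* of $c$ is the set of $i$ for which $c_i$ is an edge. We write $c\le d$ when $c$ is a face of $d$. A *subcomplex* is a union of cells; it remains a subcomplex when the $G_i$ are subdivided.

A *box* is a product of $n$ nondegenerate arcs, the $i$-th of which is a subgraph of $G_i$. A box is an $n$-ball, and its interior and boundary will always be taken in the manifold sense.

The *link* of a vertex $x$ in a subcomplex $K$ is a simplicial complex $\operatorname{Lk}(x,K)$. It has a simplex $\hat c$ for each cell $c$ of $K$ containing $x$, and the vertices of $\hat c$ are the edges of $c$ at $x$. In particular $\hat x$ is empty. As usual, $K$ is a closed PL $n$-manifold if and only if all its vertex links are PL $(n-1)$-spheres.

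**Lemma 3.1.** *Let $X$ be an $n$-dimensional compactum, $n\geq 2$. Suppose each $x\in X$ is an interior point of an $n$-ball $D\subset X$. Then $X$ is a quasi $n$-manifold.*

*Proof.* Let $V=X-\partial D$, and let $F$ be a closed set of dimension $\le n-1$ separating $x$ from $\partial D$. Then $F\cap D$ separates $x$ from $\partial D$ in $D$, so by Borsuk's separation theorem it has an essential map to $S^{n-1}$. This map extends over $F$ because $\dim F\le n-1$, and the extension is essential. ∎

**Remark 3.2.** Every compact polyhedron $Y$ of dimension $<n$ is homeomorphic to a subcomplex of a product of $n$ graphs. To see this, triangulate $Y$ and let $G_i$ be a star with one edge for each $(i-1)$-simplex of $Y$ (and one spare edge). Each simplex of the barycentric subdivision of $Y$ determines a cell of $\prod G_i$ containing the product of the centers. In the union of these cells, the points with at least one coordinate at a leaf form a subcomplex homeomorphic to $Y$.

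## 4 Systems of boxes

Fix a product of graphs $T=C_1\times\dots\times C_n$, and write $\mathrm{pr}_i$ for the $i$-th projection.

**Definition 4.1.** A *system of boxes* in $T$ consists of a finite directed 1-complex $\Gamma$, a box $P_v\subset T$ for each vertex $v$, and a cell $\sigma_e\subset P_v\cap P_w$ for each edge $e$ from $v$ to $w$.

For $t\in T$, let $\Gamma_t\subset\Gamma$ consist of the vertices $v$ with $t\in P_v$ and the edges $e$ with $t\in\sigma_e$. It depends only on the smallest cell $\rho$ containing $t$, and we also denote it by $\Gamma_\rho$.

The *realization* $X(\Gamma)$ is obtained from the disjoint union of the $P_v$ by identifying the two copies of each $\sigma_e$. Thus a point of $X(\Gamma)$ is a class $[v,t]$ with $t\in P_v$, and
$$[v,t]=[w,t']\iff t=t'\text{ and } v,w \text{ are joined by a path in }\Gamma_t .$$
It is a finite cell complex, with a copy of $\rho$ for each component of $\Gamma_\rho$. Each $P_v$ embeds in $X(\Gamma)$, since the composite $P_v\to X(\Gamma)\to T$ is the inclusion.

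**Lemma 4.2.** *If every $\Gamma_t$ is a forest then $X(\Gamma)$ is homotopy equivalent to $\Gamma$.*

*Proof.* Let
$$E=\bigcup_v (P_v\times v)\ \cup\ \bigcup_e(\sigma_e\times e)\ \subset\ T\times\Gamma .$$
The projection $E\to\Gamma$ is a homotopy equivalence because the $P_v$ and $\sigma_e$ are contractible.

There is also a map $E\to X(\Gamma)$ over $T$ which collapses each component of each $t\times\Gamma_t$ to a point. Filter both spaces by the inverse images of the skeleta of $T$. The $j$-th stage of $E$ is obtained from the previous one by attaching $\rho\times\Gamma_\rho$ along $\partial\rho\times\Gamma_\rho$ for each $j$-cell $\rho$. The same description holds for $X(\Gamma)$ with $\pi_0\Gamma_\rho$ in place of $\Gamma_\rho$. Each $\Gamma_\rho\to\pi_0\Gamma_\rho$ is a homotopy equivalence, so induction and the gluing lemma show that $E\to X(\Gamma)$ is one too. ∎

Next we perform the same gluing in each factor separately. For $s\in C_i$, let $\Gamma^i_s\subset\Gamma$ consist of the vertices with $s\in\mathrm{pr}_iP_v$ and the edges with $s\in\mathrm{pr}_i\sigma_e$. Since boxes and cells are products, we have
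$$\Gamma_t=\bigcap_{i=1}^n\Gamma^i_{t_i}. \tag{1}$$

**Definition 4.3.** The system is *separated* if the following holds for every $t\in T$: two vertices of $\Gamma_t$ which are joined by a path in each of $\Gamma^1_{t_1},\dots,\Gamma^n_{t_n}$ are joined by a path in $\Gamma_t$.

**Lemma 4.4.** *The realization of a separated system is homeomorphic to a subcomplex of a product of $n$ graphs.*

*Proof.* Form a finite 1-complex $H_i$ from the disjoint union of the arcs $\mathrm{pr}_iP_v$ by identifying the two copies of each $\mathrm{pr}_i\sigma_e$. Its points are classes $[v,s]$, and $[v,s]=[w,s']$ exactly when $s=s'$ and $v,w$ are joined in $\Gamma^i_s$. The map
$$X(\Gamma)\to H_1\times\dots\times H_n,\qquad [v,t]\mapsto([v,t_1],\dots,[v,t_n])$$
is continuous and takes cells onto cells. Definition 4.3 says precisely that it is one-to-one. ∎

## 5 Passage to a finite cover

If $\tilde\Gamma\to\Gamma$ is a finite covering, a system of boxes on $\Gamma$ gives one on $\tilde\Gamma$: each vertex or edge receives the box or cell of its image. Then $\tilde\Gamma_t$ and $\tilde\Gamma^i_s$ are the inverse images of $\Gamma_t$ and $\Gamma^i_s$.

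**Lemma 5.1.** *Suppose every $\Gamma_t$ is a forest. Then $\Gamma$ has a finite covering $\tilde\Gamma$ on which the induced system is separated.*

*Proof.* Let $A$ be the group of cellular 1-chains of $\Gamma$ with coefficients in $\mathbb Z/2$. Let $\tilde\Gamma$ have a vertex $(v,a)$ for each vertex $v$ of $\Gamma$ and each $a\in A$. For each edge $e$ from $v$ to $w$ and each $a\in A$, let it have an edge from $(v,a)$ to $(w,a+e)$. A path from $v$ to $w$ whose mod 2 chain is $z$ lifts to a path from $(v,a)$ to $(w,a+z)$.

Suppose that $(v,a)$ and $(w,b)$ lie in $\tilde\Gamma_t$ and are joined in each $\tilde\Gamma^i_{t_i}$. Let $z=b-a$. For each $i$, $z$ is the chain of a path from $v$ to $w$ in $\Gamma^i_{t_i}$. Hence $\partial z=v+w$, and by (1) the chain $z$ is supported in $\Gamma_t$.

It follows that $v$ and $w$ lie in the same component of $\Gamma_t$. Choose a path $\gamma$ between them in $\Gamma_t$. Its chain differs from $z$ by a cycle in a forest, and is therefore equal to $z$. So $\gamma$ lifts to a path in $\tilde\Gamma_t$ from $(v,a)$ to $(w,b)$. ∎

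## 6 The main theorem

**Theorem 6.1.** *Let $n\ge2$, and let $K$ be a nonempty connected subcomplex of a product of $n$ graphs. After the graphs are enlarged, there is a connected subcomplex $X\supset K$ such that*

(a) *every point of $X$ is an interior point of an $n$-ball in $X$, and*

(b) *the inclusion of $K$ extends to a homotopy equivalence $K\vee S^1\vee\dots\vee S^1\to X$.*

By Lemma 3.1, $X$ is a quasi $n$-manifold. Theorem 1.1 is the case in which $K$ is a point. Remark 3.2 gives:

**Corollary 6.2.** *Let $Y$ be a compact connected polyhedron of dimension $<n$. The wedge of $Y$ with some finite number of circles is homotopy equivalent to a polyhedral quasi $n$-manifold in a product of $n$ graphs.*

The proof of Theorem 6.1 depends on the following statement, whose proof is in the next section.

**Proposition 6.3.** *There is a nonempty system of boxes in a product of $n$ circles such that, for each vertex $v$,*

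(i) *the union of the cells $\sigma_e$ with $e$ leaving $v$ is $\partial P_v$, and*

(ii) *the cells $\sigma_e$ with $e$ entering $v$ are pairwise disjoint and lie in the interior of $P_v$.*

*Proof of Theorem 6.1.* Take the system given by Proposition 6.3, and let $e$ be an edge of $\Gamma_t$ entering $w$. By (ii), $t$ is interior to $P_w$ and no other edge of $\Gamma_t$ enters $w$. By (i), no edge of $\Gamma_t$ leaves $w$. Thus every edge of $\Gamma_t$ ends at a vertex of valence one, and $\Gamma_t$ is a forest.

Properties (i) and (ii) pass to coverings and to components, and a component of a separated system is separated. By Lemma 5.1 we may therefore assume that the system is separated and that $\Gamma$ is connected. Let $X_0=X(\Gamma)$. By Lemma 4.2 it is homotopy equivalent to a wedge of circles. By Lemma 4.4 it is a subcomplex of a product of graphs $H_1\times\dots\times H_n$.

The space $X_0$ has property (a). Indeed, consider a point $[v,t]$. Either $t$ is interior to $P_v$, or by (i) it lies in $\sigma_e$ for an edge $e$ from $v$ to some $w$. In the second case $[v,t]=[w,t]$, and $t$ is interior to $P_w$ by (ii).

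Now let $K\subset G_1\times\dots\times G_n$. Since $X_0$ contains an $n$-cell, it contains cells of every type. For each cell $\sigma$ of $K$, choose a cell $\rho$ of $X_0$ of the same type. For each $i$, attach a new copy $H_i^\sigma$ of $H_i$ to $G_i$ by identifying $\rho_i$ with $\sigma_i$. The product of the enlarged graphs contains a copy $X^\sigma\subset\prod_iH_i^\sigma$ of $X_0$. Let
$$X=K\cup\bigcup_\sigma X^\sigma .$$
For $\sigma\ne\sigma'$ we have $H^\sigma_i\cap G_i=\sigma_i$ and $H_i^\sigma\cap H_i^{\sigma'}=\sigma_i\cap\sigma'_i$. Hence $X^\sigma$ meets the union of $K$ and the other copies exactly in $\sigma$.

So $X$ is obtained from the connected space $K$ by attaching copies of $X_0$ along contractible subcomplexes, which proves (b). Every point of $X$ lies in some $X^\sigma$, which proves (a). ∎

## 7 Proof of Proposition 6.3

The idea is that a large cube has more room in its interior than on its boundary.

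Let $k=2n\cdot3^{n-1}$ and $m=2k+2$. Let $C=\mathbb R/m\mathbb Z$, with vertices at the integers, and let $T=C^n$. Let $Q$ be the box $[0,2k+1]^n\subset T$. The $k^n$ cells
$$\prod_{i=1}^n[2a_i-1,2a_i],\qquad 1\le a_i\le k,$$
are pairwise disjoint and lie in the interior of $Q$; call them *slots*.

Let $\tau_1,\dots,\tau_r$ be the $(n-1)$-cells of $\partial Q$. Since
$$r=2n(2k+1)^{n-1}\le 2n\cdot3^{n-1}k^{n-1}=k^n,$$
we can choose distinct slots $s_1,\dots,s_r$. For each $j$ choose $u_j\in(\mathbb Z/m)^n$ such that $\tau_j-u_j$ is a face of $s_j$.

Let $\Gamma$ have vertex set $(\mathbb Z/m)^n$, with an edge $(v,j)$ from $v$ to $v+u_j$ for each $v$ and $j$. Put
$$P_v=v+Q,\qquad\sigma_{(v,j)}=v+\tau_j .$$
Property (i) is immediate. The edges entering $w$ are the edges $(w-u_j,j)$, one for each $j$. The cell of the $j$-th one is $w+(\tau_j-u_j)$, which is contained in $w+s_j$. This proves (ii), and also shows that we have a system of boxes. ∎

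## 8 Closed manifolds

We turn to Theorem 1.2. The main step is the following, which will be proved in Sections 9 and 10.

**Proposition 8.1.** *Let $n\ge2$, and let $K$ be a subcomplex of a product of $n$ graphs which is a PL $n$-manifold with boundary. After the graphs are enlarged, $K$ is contained in a subcomplex which is a closed PL $n$-manifold.*

To apply it we must replace a PL submanifold by a subcomplex.

**Lemma 8.2.** *Let $P$ be a compact PL $n$-manifold which is PL embedded in a product of $n$ connected graphs, and let $Z$ be a nonempty compact subset of $P-\partial P$. After the graphs are subdivided, there is a subcomplex $K\subset P$ which is a PL $n$-manifold containing $Z$ in its interior.*

*Proof.* Subdivide so finely that a cell which meets $Z$ is disjoint from every cell which meets $\partial P$.

Suppose that $x\in P$ and that no cell containing $x$ meets $\partial P$. We claim that $x$ lies in an $n$-cell contained in $P$. The complement of the $(n-1)$-skeleton is dense in $P$, so there is an $n$-cell $c$ containing $x$ whose interior $U$ meets $P$. The set $P\cap U$ is closed in $U$. It is also an $n$-manifold without boundary, so it is open in $U$ by invariance of domain. Hence $c\subset P$, as claimed.

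Let $B$ be the union of the $n$-cells which are contained in $P$ and meet $Z$. By the claim, $Z\subset B$. Give each edge length 1 and define
$$f(x)=\min_{c\subset B}\ \max_i\ \operatorname{dist}(x_i,c_i).$$
This is a nonnegative PL function with zero set $B$. For small $\varepsilon\in(0,\tfrac12)$ the set $K=P\cap f^{-1}[0,\varepsilon]$ is a regular neighborhood of $B$ in $P$. It is therefore a PL $n$-manifold with $B$ in its interior [15, Chapter 3].

Every cell containing a point of $K$ meets $B$, and hence misses $\partial P$. By the claim, $K$ is the intersection of $f^{-1}[0,\varepsilon]$ with the union of the $n$-cells contained in $P$. Both sets are subcomplexes once we add new vertices at distance $\varepsilon$ from the old ones. ∎

*Proof of Theorem 1.2.* Let $P$ be the complement in $M$ of the interior of a PL $n$-ball. Let $Z\subset P$ be the complement of the interior of a slightly larger ball.

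We use the theorem of Melikhov and Zając [13] that a compact $n$-polyhedron PL embeds in a product of $n$ trees if and only if it collapses onto an $(n-1)$-polyhedron. Since $P$ is connected and has nonempty boundary, it collapses in this way and so has such an embedding.

By Lemma 8.2 and Proposition 8.1, $Z$ is contained in a closed PL $n$-manifold $N$ in a product of $n$ graphs. We may take $N$ to be connected. Let $M'$ be obtained from $N$ by removing the interior of $Z$ and attaching a ball along the sphere $\partial Z$. Then $N$ is a connected sum of $M$ and $M'$. ∎

## 9 Background for the proof of Proposition 8.1

A *coloring* of a simplicial complex assigns colors to the vertices so that adjacent vertices have different colors. A subcomplex is *full* if it contains every simplex whose vertices it contains. The $(-1)$-sphere is the empty set.

The first lemma is the form of the Fisk–Izmestiev–Witte lemma that we need. We include its short proof.

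**Lemma 9.1.** *Let $S$ be a triangulated PL $(d-1)$-sphere, colored from a set of $d+1$ colors. There is a triangulated PL $d$-ball $D$ with boundary $S$ such that $S$ is full in $D$ and the coloring extends over $D$ using the same set of colors.*

*Proof.* If $d=0$, take a point. For $d>0$, let the colors be $0,\dots,d$. Form the cone $a*S$ and give $a$ the color 0. The only edges which violate the coloring condition are the edges $av$ with $v\in S$ of color 0.

The link $S_v$ of such a vertex $v$ in $S$ is a $(d-2)$-sphere colored from $1,\dots,d$. By induction it bounds a ball $D_v$, colored from the same set, in which it is full. Take the interior vertices of the $D_v$ to be new and distinct.

Replace the $d$-ball $av*S_v$ by the $d$-ball $\{a,v\}*D_v$, where $\{a,v\}$ denotes two points. These balls have the same boundary. Vertices of color 0 in $S$ are not adjacent, so the balls being replaced meet only along their boundaries, and all the replacements can be made at once.

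The result is a colored PL $d$-ball with boundary $S$. Each simplex not in $S$ contains $a$ or an interior vertex of some $D_v$, so $S$ is full. ∎

Now let $W$ be a subcomplex of a product of graphs which is a closed PL $(n-1)$-manifold. The *dual cell* $c^*$ of a cell $c$ of $W$ is the part of the barycentric subdivision of $W$ made of the simplices
$$b(c_1)\cdots b(c_r)\qquad\text{with } c\le c_1<\dots<c_r,$$
where $b$ denotes the barycenter. It is a PL ball of dimension $n-1-\dim c$, and its boundary is the union of the $d^*$ with $d>c$.

**Lemma 9.2.** *Let $x$ be a vertex of $W$ and let $\Sigma=\operatorname{Lk}(x,W)$. The subcomplex*
$$\bigcup_{c\ge x}\hat c*c^*$$
*of the abstract join $\Sigma*x^*$ is a PL $(n-1)$-ball with boundary $\Sigma$.*

*Proof.* The cone $x*\Sigma$ is such a ball. Its simplices not in $\Sigma$ are the $x*\hat c$ with $c\ge x$. Star these in order of decreasing dimension, and call the new vertices $b(c)$, with $b(x)=x$. The simplices of the resulting subdivision are
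$$\hat c*b(c_1)\cdots b(c_r)\qquad\text{with } x\le c\le c_1<\dots<c_r,\quad r\ge0 .$$
These are exactly the simplices of the complex in the statement. ∎

## 10 Proof of Proposition 8.1

Let $K\subset G_1\times\dots\times G_n$ and let $W=\partial K$. We will add cells to $K$ so as to push its boundary out to leaves of the graphs, and then reflect in those leaves.

**Triangulating the dual cells.** We construct a PL triangulation $\Lambda$ of $W$ in which each $c^*$ corresponds to a subcomplex $\Lambda_c$. It will have a coloring by $1,\dots,n$ with the following property:
$$\text{the colors used in }\Lambda_c\text{ do not belong to the type of }c. \tag{2}$$

The construction is by downward induction on $\dim c$. When we reach $c$, the sphere $\partial c^*$ is already triangulated, and its colors do not belong to the type of $c$. The number of colors available is $n-\dim c=\dim c^*+1$. So Lemma 9.1 provides $\Lambda_c$, and fullness ensures that the union remains a simplicial complex.

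For a vertex $\lambda$ of $\Lambda$, let $c(\lambda)$ be the cell at whose step $\lambda$ was introduced. Then $\lambda\in\Lambda_c$ if and only if $c\le c(\lambda)$.

**Enlarging $K$.** Let $\lambda$ have color $i$. By (2), $c(\lambda)_i$ is a vertex of $G_i$. Attach a new edge $h_\lambda$ to $G_i$ at this vertex, and call its free end its *tip*. Doing this for every $\lambda$ gives graphs $G'_1,\dots,G'_n$.

Let $c$ be a cell of $W$ and let $J$ be a simplex of $\Lambda_c$, possibly empty. If $\lambda\in J$ has color $i$, then $c\le c(\lambda)$, so $c_i$ is the vertex at which $h_\lambda$ is attached. The vertices of $J$ have distinct colors, so we may define a cell $c\cdot J$ of $\prod G'_i$ by replacing $c_i$ with $h_\lambda$ for each such $\lambda$. Note that $c\cdot J$ meets $\prod G_i$ exactly in $c$. Let
$$K'=K\cup\bigcup_{c,\ J\in\Lambda_c}c\cdot J .$$

**Reflecting.** Let $G''_i$ be the union of two copies of $G'_i$, identified at the tips. Let $q\colon\prod G''_i\to\prod G'_i$ be the product of the folding maps, and put
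$$N=q^{-1}(K').$$
This subcomplex contains a copy of $K$. It remains to show that each of its vertex links is a PL $(n-1)$-sphere.

**The links in $K'$.** A vertex of $K-W$ has the same link in $K'$ as in $K$.

Every other vertex of $K'$ has the form $(x,J)$, where $x$ is a vertex of $W$ and $J\in\Lambda_x$ is possibly empty. Here $(x,J)$ is obtained from $x$ by moving to the tip of $h_\lambda$ for each $\lambda\in J$. Both $x$ and $J$ can be read off from the coordinates, and
$$(x,J)\in c\cdot J'\iff x\le c\ \text{ and }\ J\subset J'. \tag{3}$$

For a vertex $x$ of $W$, let
$$L_x=\bigcup_{c\ge x}\hat c*\Lambda_c ,$$
where $c$ runs through the cells of $W$. By Lemma 9.2, $L_x$ is a PL $(n-1)$-ball with boundary $\operatorname{Lk}(x,W)$.

If $J$ is empty, (3) gives
$$\operatorname{Lk}(x,K')=\operatorname{Lk}(x,K)\cup L_x .$$
The two terms are PL $(n-1)$-balls which meet exactly in their common boundary $\operatorname{Lk}(x,W)$. So this link is a PL $(n-1)$-sphere.

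If $J$ is not empty, (3) gives
$$\operatorname{Lk}((x,J),K')\cong J*\operatorname{Lk}(J,L_x), \tag{4}$$
where the vertices of the first factor are the directions leading back along the edges $h_\lambda$, $\lambda\in J$. The simplex $J$ is not contained in the boundary of $L_x$. Therefore $\operatorname{Lk}(J,L_x)$ is a PL sphere of dimension $n-1-|J|$, where $|J|$ is the number of vertices of $J$.

**The links in $N$.** The folding map $G''_i\to G_i'$ is a local isomorphism except at the tips, where it identifies two edges. So if no coordinate of a vertex $y$ of $N$ is a tip, the link of $y$ is isomorphic to the link of $q(y)$ in $K'$. We have seen that this is a PL $(n-1)$-sphere.

Otherwise $q(y)=(x,J)$ with $J$ nonempty. The link of $y$ is then obtained from (4) by replacing each vertex of $J$ with two points:
$$\operatorname{Lk}(y,N)\cong\underbrace{S^0*\dots*S^0}_{|J|}*\operatorname{Lk}(J,L_x).$$
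This is a PL $(n-1)$-sphere, so $N$ is a closed PL $n$-manifold. ∎
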